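\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dto}{\dashrightarrow}

\title[Constant cycle subvarieties in Lagrangian fibrations]{Constant cycle subvarieties in Lagrangian fibrations: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of H.-Y.~Lin's theorem that a Lagrangian fibration of a projective hyper-K\"ahler manifold has a constant cycle multisection attached to each divisor class that is ample on a smooth fiber. The base is treated by one application of Bochner's formula followed by the Miyaoka--Mori criterion, and the fibers by a binomial identity. The proof does not use the theorems of Graber--Harris--Starr and Boucksom--Demailly--P\u{a}un--Peternell, stable bundles, the representation theory of holonomy groups, or the Fourier transform. We also shorten the proof of Lin's theorem on meromorphic images of Calabi-Yau manifolds.
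\end{abstract}

\maketitle

\section{Introduction}

A subvariety of a complex projective manifold $X$ is a \emph{constant cycle subvariety} if all its points have the same class in $\CH_0(X)$~\cite{Huy}. On a K3 surface, the points of any constant cycle curve represent the Beauville--Voisin class~\cite{BV}. In order to extend this picture to higher dimension, Voisin conjectured, among other things, that every projective hyper-K\"ahler manifold contains a Lagrangian constant cycle subvariety~\cite{VoisinCoiso}.

Lin~\cite[Theorem 1.3]{Lin} proved this in the presence of a \emph{Lagrangian fibration}, that is, a surjective morphism $\pi:X\to B$ onto a projective variety with connected Lagrangian submanifolds as general fibers. The purpose of this note is to give a simpler proof of his result.

\begin{thm}[Lin]\label{thm-main}
Let $\pi:X\to B$ be a Lagrangian fibration of a projective hyper-K\"ahler manifold of dimension $2n$, and let $H\in\Pic(X)$ be ample on some smooth fiber. Then $X$ contains a Lagrangian subvariety $\Sigma_{\pi,H}$ which dominates $B$ and satisfies
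$$[x]=\frac{H^n\cdot[F]}{\deg\,(H^n\cdot[F])}\quad\text{in }\CH_0(X)$$
for every $x\in\Sigma_{\pi,H}$ and every fiber\footnote{Fibers are counted as $n$-cycles, namely as limits of general fibers. Over a smooth point of $B$ this gives the scheme-theoretic fiber, because $\pi$ is equidimensional~\cite{MatEqui} and hence flat there. Division by the degree is unambiguous by (c) below.} $F$ of $\pi$.
\end{thm}

The theorem implies that all points of $B$ are rationally equivalent, and this is its main difficulty. Lin deduces it from the next statement~\cite[Theorem 1.4]{Lin}. We do not need that statement for Theorem~\ref{thm-main}, but we recover it as well.

\begin{thm}[Lin]\label{thm-RC}
If $f:X\dto B$ is a dominant meromorphic map from a Calabi-Yau manifold to a compact K\"ahler variety with $0<\dim B<\dim X$, then $B$ is rationally connected.
\end{thm}

As in~\cite{Lin}, a \emph{Calabi-Yau manifold} of dimension $d$ is a compact K\"ahler manifold, projective or not, with trivial canonical bundle, finite fundamental group, and holonomy $\mathrm{SU}(d)$ or $\mathrm{Sp}(d/2)$. This includes hyper-K\"ahler manifolds. We use only the following property~\cite{Yau,BeauvilleC1}:
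\begin{itemize}
\item[$(*)$] every K\"ahler class contains a Ricci-flat K\"ahler metric, and the only complex subbundles of $T_X$ parallel for this metric are $0$ and $T_X$.
\end{itemize}

Lin's proof of Theorem~\ref{thm-RC} uses~\cite{GHS} and~\cite{BDPP} to produce a pseudo-effective line bundle in some $\Omega^k_X$. It excludes this line bundle using polystability and the decomposition of $\Omega^k_X$ into irreducible representations of each possible holonomy group. He then constructs $\Sigma_{\pi,H}$ from Poincar\'e's formula in the Chow ring of an abelian variety, which comes from the Fourier transform~\cite{BeauvilleFourier}, and from a countability argument with Hilbert schemes. For projective $X$ there are other routes to the rational connectedness of the base. Koll\'ar and Larsen~\cite[Theorem 14]{KL} use~\cite{GHS} and the positivity of direct images. Lazi\'c and Peternell~\cite[Theorem 3.2]{LP} use~\cite{GHS}, \cite{BDPP} and semistability. For Lagrangian fibrations one can combine Matsushita's description of the base~\cite{MatFib} with Zhang's theorem on log Fano varieties~\cite{Zhang}, or appeal to the much stronger assertion that a normal base is a projective space (\cite{Hwang} for smooth $B$, and the recent preprint~\cite{OpenAI} in general).

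Our proof of Theorem~\ref{thm-main} uses none of these results. It rests on three observations.
\begin{enumerate}
\item The Jacobian of a fibration is a twisted form that is killed by the vertical tangent vectors. By $(*)$ it cannot be parallel, so Bochner's formula forces the canonical bundle of the base to have negative degree. No case distinction is needed.
\item Rational connectedness is more than the theorem requires. Triviality of $\CH_0(\cdot)_\bQ$ passes up a tower of rationally connected fibrations without any need for sections.
\item The case of Poincar\'e's formula that is needed follows from a binomial identity, and $\Sigma_{\pi,H}$ is obtained by choosing one point of the geometric generic fiber.
\end{enumerate}
Besides $(*)$ and basic facts on K\"ahler manifolds, cycles, resolutions and line bundles on abelian varieties, the proof uses the following classical results. Each already enters Lin's proof, the first through~\cite{BDPP}. Here $Y$ is a smooth complex projective variety.
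\begin{itemize}
\item[(a)] If a general point of $Y$ lies on an irreducible curve $C$ with $K_Y\cdot C<0$, then $Y$ is uniruled~\cite{MM}.
\item[(b)] The MRC fibration $Y\dto R$, with $R$ smooth and projective, restricts to a proper surjective morphism $Y^\circ\to R^\circ$ of dense open subsets with rationally connected fibers. If $Y$ is uniruled, then $\dim R<\dim Y$~\cite{Campana,KMM}.
\item[(c)] If $h^{1,0}(Y)=0$, then $\CH_0(Y)$ has no torsion~\cite{Roitman}.
\item[(d)] A holomorphic $2$-form on $Y$ restricts to zero on the smooth locus of any constant cycle subvariety~\cite[Proposition 10.24]{VoisinII}.
\end{itemize}
For Theorem~\ref{thm-RC} we still need~\cite{GHS} and~\cite{BDPP}. We do not revisit the further results of~\cite[Theorem 1.5]{Lin} on the dependence of the zero-cycle on $H$ and $\pi$.

The simplification lies in the combination of the steps, each of which has precedents. The overall plan and the use of origins for which $H$ is symmetric are Lin's. Lemma~\ref{lem-bochner} is an application of Kobayashi's vanishing theorem~\cite[Chapter III, \S1]{Kobayashi}. Its closest relative is the holonomy principle of Campana, Demailly and Peternell~\cite[1.5]{CDP}, who treat pseudo-effective line bundles by means of singular metrics and apply this to rational connectedness. The Ricci-flat metric is used to show that a smooth base is Fano in~\cite[Proposition 24.8]{GHJ}, and (a) is applied to images of complete intersection curves in~\cite{KL}. Observation (2) is standard in the theory of cycles; see for instance~\cite{Vial}. Finally, identity~\eqref{eq-binomial} is a weak form of a theorem of Bloch~\cite{Bloch}, and we prove it by a version of the nilpotence argument of Voevodsky~\cite{Voevodsky} and Voisin~\cite{VoisinNilp}.

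\section{The base of a rational fibration on a Calabi-Yau manifold}

Throughout this section, $X$ is a Calabi-Yau manifold of dimension $d$ and $\omega$ is any K\"ahler class on $X$.

\begin{lem}\label{lem-bochner}
Let $M$ be a line bundle on $X$ and $s$ a non-zero holomorphic section of $\Omega_X^k\otimes M^{-1}$, where $k\ge1$. If the contraction $\iota_vs$ vanishes for some non-zero tangent vector $v$, then $c_1(M)\cdot\omega^{d-1}<0$.
\end{lem}

\begin{proof}
Suppose that $c_1(M)\cdot\omega^{d-1}\ge0$. Give $X$ the Ricci-flat metric in the class $\omega$, and give $M$ a Hermitian metric with harmonic curvature form. The mean curvature $i\Lambda\Theta$ of $M$ is then a constant $c\ge0$. That of $\Omega^k_X$ is induced by the Ricci curvature, so it is zero. Thus $\Omega_X^k\otimes M^{-1}$ has mean curvature $-c$, and Bochner's formula~\cite[Chapter III, \S1]{Kobayashi} reads
$$\int_X|\nabla s|^2=\int_X\langle i\Lambda\Theta\, s,s\rangle=-c\int_X|s|^2\le0 .$$
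Hence $s$ is parallel, and $\{w\in T_X:\iota_ws=0\}$ is a parallel subbundle. It contains $v$, and it is not all of $T_X$ because $s\neq0$ and $k\ge 1$. This contradicts $(*)$.
\end{proof}

Let $f:X\dto Y$ be a dominant meromorphic map to a smooth projective variety. It is holomorphic outside an analytic subset $I$ of codimension at least two. We write $f^*K_Y$ for the divisor class $p_*q^*K_Y$, where $X\xleftarrow{p}\tilde X\xrightarrow{q}Y$ resolves $f$. On $X\setminus I$ this is the usual pullback.

\begin{pro}\label{pro-negative}
If $0<\dim Y<d$, then $f^*K_Y\cdot\omega^{d-1}<0$. If in addition $X$ is projective, then $Y$ is uniruled.
\end{pro}

\begin{proof}
Put $k=\dim Y$ and $M=\cO_X(f^*K_Y)$. Pulling back $k$-forms defines a non-zero section of $\Omega^k_X\otimes M^{-1}$ on $X\setminus I$, which extends to $X$ by Hartogs' theorem. It is killed by the vectors of $\ker df$, and $\ker df\ne0$ since $k<d$. Lemma~\ref{lem-bochner} gives the inequality.

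If $X$ is projective, take for $\omega$ a hyperplane class. A general intersection $C$ of $d-1$ hyperplane sections is an irreducible curve disjoint from $I$, and $\deg\,(f|_C)^*K_Y<0$. So $f(C)$ is a curve with $K_Y\cdot f(C)<0$. As $f$ is dominant, such a curve passes through a general point of $Y$, and (a) applies.
\end{proof}

To pass to zero-cycles, we recall two elementary facts.
\begin{itemize}
\item[(i)] Every point of a projective variety $V$ is rationally equivalent to a zero-cycle of degree one supported in a given dense open subset $V^\circ$. Indeed, one takes an irreducible curve through the point that meets $V^\circ$, and moves a divisor on its normalization off a finite set.
\item[(ii)] Let $V$ and $W$ be smooth projective varieties, and $g:V^\circ\to W^\circ$ a proper surjective morphism of dense open subsets. If all points of $W$ have the same class in $\CH_0(W)_\bQ$, then all fibers of $g$ of dimension $\dim V-\dim W$ have the same class in $\CH_\bullet(V)_\bQ$. Indeed, the graph of $g$ is closed in $W^\circ\times V$, so its closure $\Gamma\subset W\times V$ satisfies $\Gamma_*[w]=[g^{-1}(w)]$ for these fibers.
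\end{itemize}

\begin{cor}\label{cor-fibers}
Suppose that $X$ is projective. If $X\dto Y$ is a dominant rational map to a smooth projective variety with $\dim Y<d$, then all points of $Y$ have the same class in $\CH_0(Y)_\bQ$. In particular, all fibers of a Lagrangian fibration $\pi:X\to B$ have the same class in $\CH_\bullet(X)_\bQ$.
\end{cor}

\begin{proof}
We use induction on $\dim Y$, the case of a point being trivial. If $\dim Y>0$, then $Y$ is uniruled by Proposition~\ref{pro-negative}, so its MRC fibration $Y\dto R$ has relative dimension $e>0$. Since $X$ dominates $R$, the induction hypothesis applies to $R$. By (ii), the class of the fiber $G_y$ through a general point $y\in Y$ does not depend on $y$. Let $h$ be an ample class on $Y$. The zero-cycle $h^e\cdot[G_y]$ is supported on the rationally connected variety $G_y$, so
$$[y]=\frac{h^e\cdot[G_y]}{\deg\,(h^e\cdot[G_y])}\quad\text{in }\CH_0(Y)_\bQ .$$
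Thus $[y]$ is constant on a dense open subset of $Y$, and hence on $Y$ by (i).

For the last assertion, take for $Y$ a resolution of $B$ that is an isomorphism over $B_\reg$, and apply (ii) to $\pi^{-1}(B_\reg)\to B_\reg$. The general fibers have the same class, and therefore so do their limits.
\end{proof}

Corollary~\ref{cor-fibers} is all that the next section uses. Before turning to it, we prove the stronger statement about the base.

\begin{proof}[Proof of Theorem~\ref{thm-RC}]
Replace $B$ by a smooth K\"ahler model. A non-zero holomorphic $2$-form on $B$ would pull back to a non-zero form on $X$ killed by $\ker df$, which Lemma~\ref{lem-bochner} with $M=\cO_X$ forbids. So $B$ is projective by Kodaira's theorem. Let $B\dto R$ be its MRC fibration, and suppose that $\dim R>0$. Then $R$ is not uniruled~\cite[Corollary 1.4]{GHS}, so $K_R$ is a limit of classes of effective $\bQ$-divisors~\cite[Corollary 0.3]{BDPP}. Its pullback under $X\dto R$ therefore has non-negative intersection with $\omega^{d-1}$, contrary to Proposition~\ref{pro-negative}. Hence $R$ is a point.
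\end{proof}

\section{Construction of the constant cycle subvariety}

We write $\mu_m$ for multiplication by $m$ on an abelian variety, and $t_a$ for translation by $a$. The facts on line bundles used below are in~\cite[\S6 and \S8]{Mumford}.

\begin{lem}\label{lem-origin}
Let $A$ be a complex abelian variety of dimension $n$, and let $H\in\Pic(A)$ satisfy $\mu_{-1}^*H=H$. Then $H^n=\deg(H^n)\,[0]$ in $\CH_0(A)_\bQ$.
\end{lem}

\begin{proof}
We first show that for every $z\in\CH_0(A)_\bQ$ and all sufficiently large $N$,
\begin{equation}\label{eq-binomial}
\sum_{m=0}^N(-1)^m\binom Nm\,\mu_{m*}z=0 .
\end{equation}
By linearity we may take $z=[a]$. Choose a smooth connected projective curve $C$, a morphism $u:C\to A$, and points $c_0,c_1\in C$ with $u(c_0)=0$ and $u(c_1)=a$. The divisor class $\delta=[c_0]-[c_1]$ is the pullback of some $P\in\Pic^0(J)$ under an Abel--Jacobi map $C\to J$ to the Jacobian. Since $P\in\Pic^0(J)$, its pullback under the sum map $C^N\to J$ is $\sum_i\pr_i^*\delta$. For $N>\dim J$ the intersection product $P^N$ vanishes. Since also $\delta^2=0$, we get
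$$0=\Big(\sum_{i=1}^N\pr_i^*\delta\Big)^N=N!\;\delta\times\dots\times\delta\quad\text{in }\CH_0(C^N).$$
Dividing by $N!$ and pushing forward by $(x_1,\dots,x_N)\mapsto\sum_i u(x_i)$ gives~\eqref{eq-binomial}.

Now take $z=H^n$ and $m\ge1$. By the theorem of the cube, $\mu_m^*H=m^2H$, so $\mu_m^*z=m^{2n}z$. As $\mu_m$ has degree $m^{2n}$, applying $\mu_{m*}$ gives $\mu_{m*}z=z$. On the other hand, $\mu_{0*}z=\deg(z)[0]$. The coefficients in~\eqref{eq-binomial} with $m\ge1$ add up to $-1$, so the identity becomes $\deg(z)[0]-z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $A$ be the generic fiber of $\pi$, taken over an algebraic closure of $\bC(B)$. It is smooth, connected and projective. Its tangent bundle is trivial, since the symplectic form identifies $T_{X/B}$ with $\pi^*\Omega_B$ over a dense open subset of $B$. So $A$ becomes an abelian variety once an origin is chosen.

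Ampleness is an open condition, so $H$ is ample on $A$, and the map $A\to\Pic^0(A)$, $b\mapsto t_b^*H-H$, is surjective. Since $\mu_{-1}^*H-H\in\Pic^0(A)$ and $A$ is divisible, there is a point $o\in A$ with $t_{2o}^*H=\mu_{-1}^*H$. This says that $H$ is invariant under $x\mapsto 2o-x$. We take $o$ as the new origin, so that $\mu_{-1}^*H\simeq H$.

The point $o$, the group law and this isomorphism are defined over a finite extension of $\bC(B)$. They therefore spread out over an irreducible variety $T$ \'etale over $B_\reg$. That is, $X\times_BT\to T$ is an abelian scheme on which $H$ is symmetric. Let $o:T\to X$ be the morphism given by its zero section, and put
$$\Sigma_{\pi,H}=\overline{o(T)} .$$
This subvariety dominates $B$ and has dimension $n$.

For $t\in T$, apply Lemma~\ref{lem-origin} to the fiber $F_t$ with origin $o(t)$, and push forward to $X$. With $D=\deg\,(H^n\cdot[F])>0$, we obtain
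$$D\,[o(t)]=H^n\cdot[F_t]=H^n\cdot[F]\quad\text{in }\CH_0(X)_\bQ ,$$
where the second equality is Corollary~\ref{cor-fibers}. The set $o(T)$ contains a dense open subset of $\Sigma_{\pi,H}$, so by (i) we have $D[x]=H^n\cdot[F]$ for every $x\in\Sigma_{\pi,H}$. Since $h^{1,0}(X)=0$, it follows from (c) that this equality holds in $\CH_0(X)$ and determines $[x]$. Thus $\Sigma_{\pi,H}$ is a constant cycle subvariety of dimension $n$, and it is Lagrangian by (d).
\end{proof}

\end{document}
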